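\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\prend}{\hfill$\diamondsuit$\bigskip}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nph}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ttt}{\mathrm{t}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the characterisation of\\
universal operator multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
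Juschenko, Todorov and Turowska showed that the universal operator
multipliers in the minimal tensor product of $n$ C*-algebras coincide
with the projective universal multipliers, and with the semi-weak limits
of nets of algebraic tensors bounded in a Haagerup type norm. We give a
short proof of this theorem, for arbitrary C*-algebras and with equality
of the corresponding norms. Instead of factorising the multiplier, we
factorise a functional of finite rank that would separate it from the
algebraic tensors. The only tools are the Hahn--Banach Theorem, the GNS
construction and basic facts about C*-algebras.
\end{abstract}

\section{Introduction}

By a theorem of Grothendieck \cite{Gro} (see also \cite{Pi}), entrywise
multiplication by a function $\nph$ on $\bb N\times\bb N$ is a contraction
on $B(\ell^2)$ exactly when $\nph(i,j)=(a_i,b_j)$ for some vectors
$a_i,b_j$ in the unit ball of $\ell^2$. Truncating the series for the inner
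product exhibits such a Schur multiplier as a pointwise limit of elements of
the algebraic tensor product $\ell^\infty\odot\ell^\infty$ of Haagerup norm
at most one.

Kissin and Shulman \cite{ks} introduced a non-commutative version of Schur
multipliers, in which $\nph$ belongs to the minimal tensor product of two
C*-algebras. They described the universal multipliers of commutative
algebras by an approximation property of the above kind, and asked whether
the description is valid in general. Juschenko, Todorov and Turowska
answered the question for any number of factors. With the notation recalled
in Section~\ref{prel}, their result \cite[Theorems 6.5 and 6.6]{jtt} states
that, for all C*-algebras $\cl A_i\subseteq B(H_i)$,
\begin{equation}\label{main}
\begin{split}
{\bf M}(\cl A_1,\dots,\cl A_n)&={\bf M}^{\wedge}(\cl A_1,\dots,\cl A_n)\\
&=(\cl A_1\odot\dots\odot\cl A_n)^{\sharp}
=(\cl A_1\odot\dots\odot\cl A_n)^{\sim}.
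\end{split}
\end{equation}
It is the starting point of the symbolic calculus in \cite{jltt}; see
\cite{tt} for a survey.

The proof in \cite{jtt}, which is the only one we know of, associates with a
multiplier a completely bounded modular map on spaces of compact operators.
This map is extended to the normal Haagerup tensor product and then
represented, through a theorem of Christensen and Sinclair, by infinite
matrices over the von Neumann algebras $\cl A_i''$. The matrices are
truncated, and Kaplansky's Density Theorem for ternary rings of operators
brings their entries back to $\cl A_i$. The converse direction rests on a
comparison theorem for multipliers of approximately subordinate
representations, combined with Hadwin's rank criterion \cite{hadwin}.

Our proof of (\ref{main}) needs none of these steps. If $\nph$ cannot be
approximated, then it is separated from a ball of algebraic tensors by a
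\emph{finite} sum $f$ of product functionals. In Section~\ref{s_fact} we
show that $f$ is a coefficient of a product of representations interlaced
with contractions of \emph{finite rank}. Such contractions are
Hilbert--Schmidt, so the definition of a multiplier applies to them and
bounds $f(\nph)$, contradicting the separation. In Section~\ref{s_univ} we
carry out this argument and prove the converse, by approximating an arbitrary
representation with compressions of the given ones. The two kinds of
convergence in (\ref{main}), and both parities of $n$, are handled at once
(Theorem~\ref{th}).

The auxiliary results are versions of known ones. Proposition~\ref{fact} is
the case of finite rank functionals in the representation theorem of
Christensen and Sinclair \cite{cs} and Paulsen and Smith \cite{ps}, and is
closely related to the self-duality of the Haagerup tensor product
\cite{er2}. We prove it directly. Producing a positive functional by
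separation, and a representation from that functional, is a familiar method
for completely bounded maps \cite{er1,Pi}. Convex duality for Gram matrices
was applied to multilinear forms on finite dimensional algebras by Gribling
and Laurent \cite{gl} and Escudero Guti\'errez \cite{eg}. Lemma~\ref{est} is
essentially \cite[Lemma 6.1]{jtt}, and Lemma~\ref{dense} is a matrix form of
the standard density theorem for vector states \cite[3.4.1]{dix}. Finally,
Coine \cite{coine} used duality for Haagerup tensor products to reprove the
description of measurable Schur multipliers in \cite[Theorem 3.4]{jtt}. Our
contribution is the reduction of (\ref{main}) to functionals of finite rank
and the resulting elementary proof. No result from the papers just
mentioned is assumed.

\section{Preliminaries}\label{prel}

In this section we recall the definitions from \cite{jtt}, in the form in
which we will use them.

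Inner products are linear in the first variable. The dual of a Hilbert space
$H$ is $H^{\dd}=\{x^{\dd}:x\in H\}$, where $x^{\dd}=(\cdot,x)$, and the dual
of an operator $T$ is given by $T^{\dd}x^{\dd}=(T^*x)^{\dd}$. We write
$\cl C_2(H,K)$ for the Hilbert--Schmidt operators and
$\theta:H\otimes K\to\cl C_2(H^{\dd},K)$ for the unitary with
$\theta(x\otimes y)z^{\dd}=(x,z)y$. The symbol $\|T\|$ always stands for the
operator norm.

All matrices are finite. Algebraic tensor products are denoted by $\odot$,
and for matrices $a,b$ of matching sizes we let
$(a\odot b)_{pq}=\sum_s a_{ps}\otimes b_{sq}$. The Haagerup norm of an
element $w$ of an algebraic tensor product of $m$ spaces of operators is
$$\|w\|_{\hh}=\inf\{\|a_m\|\cdots\|a_1\| : w=a_m\odot\dots\odot a_1\},$$
where $a_m$ is a row and $a_1$ is a column.

For a C*-algebra $\cl B$, let $\cl B^+$ be obtained by adjoining a new unit,
whether or not $\cl B$ has one, and let $\cl B^o$ be the opposite C*-algebra.
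The norm of a matrix $b$ over $\cl B^o$ is the norm of its transpose
$b^{\ttt}$ over $\cl B$. The formula $\pi^{\dd}(b)=\pi(b)^{\dd}$ interchanges
the representations of $\cl B$ and those of $\cl B^o$. A set of
representations is \emph{faithful} if its kernels have zero intersection.

Fix $n\geq2$ and non-zero C*-algebras $\cl A_1,\dots,\cl A_n$. Let $\cl A$ be
their minimal tensor product and $\cl A_{\odot}$ their algebraic tensor
product. Given Hilbert spaces $H_1,\dots,H_n$ and $a\in B(H_i)$, put
$$(\cl B_i,K_i,\hat a)=
\begin{cases}
(\cl A_i,H_i,a) & \text{if $n-i$ is even},\\
(\cl A_i^o,H_i^{\dd},a^{\dd}) & \text{if $n-i$ is odd}.
\end{cases}$$
A representation $\pi_i$ of $\cl A_i$ on $H_i$ thus corresponds to a
representation $\hat\pi_i$ of $\cl B_i$ on $K_i$. We write $\pi$ for the
representation $\pi_1\otimes\dots\otimes\pi_n$ of $\cl A$.

Let
$$\Gamma=\cl C_2(K_{n-1},K_n)\odot\dots\odot\cl C_2(K_1,K_2).$$
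The operator norms on the factors give $\Gamma$ a Haagerup norm
$\|\cdot\|_{\hh}$ and a projective norm
$\|\cdot\|_{\wedge}\geq\|\cdot\|_{\hh}$. For $T_i\in\cl C_2(K_i,K_{i+1})$,
define $t_i\in H_i\otimes H_{i+1}$ by $T_i=\theta(t_i)$ if $n-i$ is odd, and
by $T_i=\theta(t_i^{\dd})$ if $n-i$ is even. Each
$\psi\in B(H_1\otimes\dots\otimes H_n)$ determines a linear map
$S_\psi:\Gamma\to B(K_1,K_n)$ as follows. For
$\zeta=T_{n-1}\otimes\dots\otimes T_1$, $x\in H_1$ and $y\in H_n$,
\begin{equation}\label{S}
\begin{aligned}
(S_\psi(\zeta)x^{\dd},y)&=(\psi(t_1\otimes t_3\otimes\dots\otimes t_{n-1}),\,
x\otimes t_2\otimes\dots\otimes t_{n-2}\otimes y),\\
(S_\psi(\zeta)x,y)&=(\psi(x\otimes t_2\otimes\dots\otimes t_{n-1}),\,
t_1\otimes t_3\otimes\dots\otimes t_{n-2}\otimes y),
\end{aligned}
\end{equation}
the first line applying to even $n$ and the second to odd $n$. This is the
definition of \cite[Section 4]{jtt} written in terms of inner products, with
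the factors of $\Gamma$ listed in the order of composition. Two properties
follow from (\ref{S}). First, for fixed $\zeta\in\Gamma$, the map
$\psi\mapsto S_\psi(\zeta)$ is continuous in the weak operator topologies.
Second,
\begin{equation}\label{elem}
S_{a_1\otimes\dots\otimes a_n}(T_{n-1}\otimes\dots\otimes T_1)
=\hat a_nT_{n-1}\hat a_{n-1}\cdots T_1\hat a_1,
\end{equation}
as one checks for $T_i$ of rank one and extends by linearity and continuity.

Let $\|\psi\|_{\mm}$ and $\|\psi\|_{\mm,\wedge}$ be the norms, possibly
infinite, of $S_\psi$ on $(\Gamma,\|\cdot\|_{\hh})$ and on
$(\Gamma,\|\cdot\|_{\wedge})$, respectively. Then
$\|\psi\|_{\mm,\wedge}\leq\|\psi\|_{\mm}$ and, by the first property above,
\begin{equation}\label{closed}
\{\psi:\|\psi\|_{\mm}\leq C\}\ \text{ is closed in the weak operator topology.}
\end{equation}

\begin{definition}
An element $\nph\in\cl A$ is a universal multiplier if
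$\|\pi(\nph)\|_{\mm}<\infty$, and a projective universal multiplier if
$\|\pi(\nph)\|_{\mm,\wedge}<\infty$, for all representations
$\pi_1,\dots,\pi_n$. These two classes are denoted by
${\bf M}(\cl A_1,\dots,\cl A_n)$ and ${\bf M}^{\wedge}(\cl A_1,\dots,\cl A_n)$.
We set
$$\|\nph\|_{\univ}=\sup_{\pi_1,\dots,\pi_n}\|\pi(\nph)\|_{\mm},\qquad
\|\nph\|_{\univ,\wedge}=\sup_{\pi_1,\dots,\pi_n}\|\pi(\nph)\|_{\mm,\wedge}.$$
\end{definition}

The norm $\|\omega\|_{\ph}$ of $\omega\in\cl A_{\odot}$ is the infimum of
$$\prod_{n-i\text{ even}}\|\omega_i^{\ttt}\|\prod_{n-i\text{ odd}}\|\omega_i\|$$
over all factorisations $\omega=\omega_1\odot\dots\odot\omega_n$ with
$\omega_i$ a matrix over $\cl A_i$. We identify $\cl A_{\odot}$ with
$\cl B_n\odot\dots\odot\cl B_1$ by reversing the factors. Then $\omega$
becomes $\omega_n^{\ttt}\odot\dots\odot\omega_1^{\ttt}$, and so
$\|\cdot\|_{\ph}$ is the Haagerup norm of $\cl B_n\odot\dots\odot\cl B_1$.

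A net of operators $\psi_\nu$ on $H_1\otimes\dots\otimes H_n$ tends to $\psi$
\emph{semi-weakly} if $(\psi_\nu\xi,\eta)\to(\psi\xi,\eta)$ for all
$\xi,\eta\in H_1\odot\dots\odot H_n$. When $\cl A_i\subseteq B(H_i)$, the
space $(\cl A_1\odot\dots\odot\cl A_n)^{\sharp}$ consists of the elements of
$\cl A$ that are semi-weak limits of $\|\cdot\|_{\ph}$-bounded nets in
$\cl A_{\odot}$. The space $(\cl A_1\odot\dots\odot\cl A_n)^{\sim}$ consists
of those $\nph\in\cl A$ for which some $\|\cdot\|_{\ph}$-bounded net
$(\omega_\nu)$ in $\cl A_{\odot}$ satisfies $\pi(\omega_\nu)\to\pi(\nph)$
semi-weakly for all irreducible $\pi_1,\dots,\pi_n$.

\section{Functionals of finite rank}\label{s_fact}

Let $\cl F=\cl A_1^*\odot\dots\odot\cl A_n^*$. Every bounded functional on
$\cl A_i$ is a coefficient of a representation, so the elements of $\cl F$
are bounded functionals on $\cl A$. In this section we factorise them, one
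variable at a time.

If $u$ is a linear map into a Hilbert space and $x=(x_p)$ is a column over
its domain, we write $\|u(x)\|^2=\sum_p\|u(x_p)\|^2$. A matrix with $r$
columns is regarded as the column formed by its rows. For $0\leq s\leq 1$,
the \emph{$s$-mixture} of two columns $x,x'$ is the column obtained by
placing $\sqrt s\,x$ above $\sqrt{1-s}\,x'$. The $s$-mixture $z$ of two
matrices $x,x'$ with $r$ columns satisfies
\begin{equation}\label{mix}
\begin{split}
z^*z&=s\,x^*x+(1-s)\,x'^*x',\\
\|u(z)\|^2&=s\|u(x)\|^2+(1-s)\|u(x')\|^2.
\end{split}
\end{equation}

\begin{lemma}\label{step}
Let $\cl X$ be a set of scalar matrices with $r$ columns such that
$\cl G=\{x^*x:x\in\cl X\}$ is convex and contains an invertible matrix. Let
$\cl B$ be a C*-algebra, $K$ a Hilbert space and $u:M_{1,r}(\cl B)\to K$ a
linear map. Suppose that $\|u(bx)\|\leq1$ whenever $x\in\cl X$ and $b$ is a
contractive matrix over $\cl B$ of matching size.

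Then there exist a non-degenerate representation $\sigma$ of $\cl B$ on a
Hilbert space $K'$, a contraction $T:K'\to K$ and a linear map
$v:M_{1,r}(\bb C)\to K'$ such that $\|v(x)\|\leq1$ for all $x\in\cl X$ and
$$u(bz)=T\sigma(b)v(z),\qquad b\in\cl B,\ z\in M_{1,r}(\bb C).$$
\end{lemma}
\proof We may assume that $u\neq0$. In the selfadjoint part of
$M_r(\cl B^+)$, consider the sets
\begin{align*}
\cl U&=\{g-p : g\in\cl G,\ p\text{ positive and invertible}\},\\
\cl W&=\{y^*y : y\in M_{l,r}(\cl B),\ l\in\bb N,\ \|u(y)\|>1\}.
\end{align*}
The set $\cl U$ is open and convex. It contains $-h$ for every $h\geq0$,
because $\cl G$ contains an invertible matrix. The set $\cl W$ is non-empty,
and it is convex by (\ref{mix}).

The two sets are disjoint. Indeed, suppose that $y^*y=g-p$ with $g=x^*x$,
$x\in\cl X$, and $p$ positive and invertible. Then $g$ is invertible, and the
matrix $b=yg^{-1}x^*$ over $\cl B$ satisfies
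$$bx=y,\qquad \|b\|^2=\|yg^{-1}y^*\|=\|g^{-1/2}y^*yg^{-1/2}\|\leq1.$$
Hence $\|u(y)\|\leq1$.

Since $0\in\cl U$, the Hahn--Banach Theorem gives a real linear functional
$L$ with $L<1$ on $\cl U$ and $L\geq1$ on $\cl W$. As $\cl U$ contains the
negative cone, $L$ is positive; we extend it complex linearly to
$M_r(\cl B^+)$. Using $g-\varepsilon1\in\cl U$ for $\varepsilon>0$, and
rescaling $y$, we obtain
\begin{equation}\label{L}
L(g)\leq1\quad(g\in\cl G),\qquad
\|u(y)\|^2\leq L(y^*y)\quad(y\in M_{1,r}(\cl B)).
\end{equation}

Form the Hilbert space associated with the semi-inner product $L(w^*y)$ on
$M_{1,r}(\cl B^+)$, and denote by $[y]$ the class of $y$. Since
$y^*b^*by\leq\|b\|^2y^*y$, left multiplication defines a representation of
$\cl B$ on this space. The closure $K'$ of $\{[y]:y\in M_{1,r}(\cl B)\}$ is a
reducing subspace, and the restriction $\sigma$ of the representation to $K'$
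is non-degenerate. Let $v(z)$ be the orthogonal projection of $[z]$ onto
$K'$; then $\sigma(b)v(z)=[bz]$. By (\ref{L}), the formula $T[y]=u(y)$
defines a contraction on $K'$, and $\|v(x)\|^2\leq L(x^*x)\leq1$ for
$x\in\cl X$. \prend

\begin{proposition}\label{fact}
Let $0\neq f\in\cl F$ satisfy $|f(\omega)|\leq\|\omega\|_{\ph}$ for all
$\omega\in\cl A_{\odot}$. Then there exist non-degenerate representations
$\pi_i$ of $\cl A_i$, contractions $T_i:K_i\to K_{i+1}$ of finite rank and
vectors $\xi\in K_1$, $\eta\in K_n$ of norm at most one such that
\begin{equation}\label{coef}
f(\nph)=(S_{\pi(\nph)}(T_{n-1}\otimes\dots\otimes T_1)\xi,\eta),
\qquad\nph\in\cl A.
\end{equation}
\end{proposition}
\proof Let $E_0=\bb C$ and $E_j=\cl B_j\odot E_{j-1}$, so that
$E_n=\cl A_{\odot}$. Let $\cl X_0$ be the set of scalar columns of norm at
most one, and
$$\cl X_j=\{b\odot x : x\in\cl X_{j-1},\ b\text{ a contractive matrix over }
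\cl B_j\}.$$
The entries of the columns in $\cl X_j$ span $E_j$. Moreover, $\cl X_j$ is
closed under mixtures. This is clear for $j=0$ and follows in general by
induction, since the $s$-mixture of $b\odot x$ and $b'\odot x'$ is
$(b\oplus b')\odot z$, where $z$ is the $s$-mixture of $x$ and $x'$. Put
$$N_j=\{x\in E_j : f(b_n\otimes\dots\otimes b_{j+1}\otimes x)=0
\text{ for all }b_i\in\cl B_i,\ i>j\}.$$
Since $f$ is a non-zero finite sum of product functionals, $N_j$ is a proper
subspace of finite codimension. Clearly,
$\cl B_j\odot N_{j-1}\subseteq N_j$.

For $j=n,n-1,\dots,0$, we construct a Hilbert space $K_{j+1}$ and a linear
map $v_j:E_j\to K_{j+1}$ such that
\begin{equation}\label{ind}
v_j(N_j)=\{0\}\quad\text{and}\quad\|v_j(x)\|\leq1\text{ for all }x\in\cl X_j.
\end{equation}
We begin with $K_{n+1}=\bb C$ and $v_n=f$. Here (\ref{ind}) holds because
$\|\alpha x\|_{\ph}\leq1$ for every $x\in\cl X_n$ and every scalar row
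$\alpha$ of norm one.

Suppose that $v_j$ is given, where $j\geq1$. Choose a linear surjection
$Q:E_{j-1}\to M_{1,r}(\bb C)$ with kernel $N_{j-1}$. The surjection
$\id\otimes Q:E_j\to M_{1,r}(\cl B_j)$ has kernel $\cl B_j\odot N_{j-1}$, so
$v_j=u\circ(\id\otimes Q)$ for a linear map $u$ into the finite dimensional
space $K=v_j(E_j)$. Applying $Q$ to each entry, let
$\cl X=\{Q(x):x\in\cl X_{j-1}\}$. The corresponding set $\cl G$ is convex by
(\ref{mix}). The rows of the matrices in $\cl X$ span $M_{1,r}(\bb C)$, so a
suitable finite average of elements of $\cl G$ is invertible. Finally,
$$\|u(bQ(x))\|=\|v_j(b\odot x)\|\leq1$$
for $x\in\cl X_{j-1}$ and contractive $b$. Lemma~\ref{step} now gives a
representation $\sigma_j$ of $\cl B_j$ on a Hilbert space $K_j$, a
contraction $T_j:K_j\to K\subseteq K_{j+1}$, necessarily of finite rank, and
a map $v$. Then $v_{j-1}=v\circ Q$ satisfies (\ref{ind}), and
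$$v_j(b\otimes x)=T_j\sigma_j(b)v_{j-1}(x),\qquad b\in\cl B_j,\ x\in E_{j-1}.$$

Put $\xi=v_0(1)$ and write $T_n=(\cdot,\eta)$. Both vectors have norm at most
one, and the last identity, applied $n$ times, gives
$$f(b_n\otimes\dots\otimes b_1)
=(\sigma_n(b_n)T_{n-1}\sigma_{n-1}(b_{n-1})\cdots T_1\sigma_1(b_1)\xi,\eta).$$
Define $\pi_i$ by $\hat\pi_i=\sigma_i$. The operators $T_i$ are
Hilbert--Schmidt, so the right hand side of (\ref{coef}) is defined and is
norm continuous on $\cl A$. By (\ref{elem}), it agrees with $f$ on the dense
subspace $\cl A_{\odot}$. \prend

\section{Universal multipliers}\label{s_univ}

In this section we prove (\ref{main}). By a \emph{compression} of a
representation $\rho$ we mean a map $V^*\rho(\cdot)V$, where $V$ is a
contraction into the space of $\rho$. If
$\Psi_i=V_i^*\rho_i(\cdot)V_i:\cl A_i\to B(H_i)$ are compressions, then
$\Psi=\Psi_1\otimes\dots\otimes\Psi_n$ is the compression of
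$\rho=\rho_1\otimes\dots\otimes\rho_n$ by $V=V_1\otimes\dots\otimes V_n$. In
particular, $\Psi$ is a contraction on $\cl A$.

\begin{lemma}\label{est}
For such $\Psi$, we have $\|\Psi(\omega)\|_{\mm}\leq\|\omega\|_{\ph}$ for all
$\omega\in\cl A_{\odot}$.
\end{lemma}
\proof Let $\omega=b_n\odot\dots\odot b_1$ and
$\zeta=X_{n-1}\odot\dots\odot X_1\in\Gamma$, where
$b_i\in M_{k_i,k_{i-1}}(\cl B_i)$,
$X_i\in M_{l_i,l_{i-1}}(\cl C_2(K_i,K_{i+1}))$ and $k_0=k_n=l_0=l_{n-1}=1$.
The map $\hat\Psi_i$ is a compression of the representation $\hat\rho_i$ of
$\cl B_i$. Applying it entrywise, we obtain operators
\begin{align*}
Y_i=\hat\Psi_i(b_i)\otimes I_{l_{i-1}}&:
K_i\otimes\bb C^{k_{i-1}}\otimes\bb C^{l_{i-1}}\to
K_i\otimes\bb C^{k_i}\otimes\bb C^{l_{i-1}},\\
Z_i=X_i\otimes I_{k_i}&:
K_i\otimes\bb C^{k_i}\otimes\bb C^{l_{i-1}}\to
K_{i+1}\otimes\bb C^{k_i}\otimes\bb C^{l_i},
\end{align*}
with $\|Y_i\|\leq\|b_i\|$ and $\|Z_i\|=\|X_i\|$. Expanding the matrix
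products and using (\ref{elem}) shows that
$S_{\Psi(\omega)}(\zeta)=Y_nZ_{n-1}Y_{n-1}\cdots Z_1Y_1$. Take norms, and
then the infimum over both factorisations. \prend

\begin{lemma}\label{dense}
Let $\cl R$ be a faithful set of representations of a C*-algebra $\cl B$.
Every representation $\tau:\cl B\to B(H)$ is a limit, pointwise in the weak
operator topology, of compressions $V^*\rho(\cdot)V$ in which $V$ has finite
rank and $\rho$ is a finite direct sum of members of $\cl R$.
\end{lemma}
\proof We may add to $\cl R$ the zero representation on $\bb C$, since zero
summands can be deleted from a compression. Extend all representations
unitally to $\cl B^+$; the set $\cl R$ is now faithful on $\cl B^+$.

Fix orthonormal vectors $e_1,\dots,e_k\in H$. The functionals
$$(b_{pq})\mapsto\sum_{p,q}(\rho(b_{pq})\xi_q,\xi_p)$$
on $M_k(\cl B^+)$, where $\rho$ is a finite direct sum of members of $\cl R$
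and $\xi_1,\dots,\xi_k$ are vectors in its space, form a convex cone. By
faithfulness, a selfadjoint matrix on which all of them are non-negative is
positive. By the Hahn--Banach Theorem, the weak* closure of the cone
therefore contains every positive functional, and in particular
$(b_{pq})\mapsto\sum_{p,q}(\tau(b_{pq})e_q,e_p)$. Thus there is a net
$(\rho_\lambda,\xi^\lambda_1,\dots,\xi^\lambda_k)$ with
$$(\rho_\lambda(b)\xi^\lambda_q,\xi^\lambda_p)\to(\tau(b)e_q,e_p),
\qquad b\in\cl B^+,\ 1\leq p,q\leq k.$$
Let $V_\lambda$ send $e_q$ to $\xi_q^\lambda$ and vanish on
$\{e_1,\dots,e_k\}^{\perp}$. Taking $b=1$ shows that $\|V_\lambda\|\to1$, so
after normalising we may assume that $V_\lambda$ is a contraction. The
coefficients of $V_\lambda^*\rho_\lambda(\cdot)V_\lambda$ on the span of
$e_1,\dots,e_k$ converge to those of $\tau$. Since this span is an arbitrary
finite dimensional subspace of $H$, the claim follows. \prend

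\begin{theorem}\label{th}
Let $\cl R_i$ be a faithful set of representations of $\cl A_i$,
$i=1,\dots,n$. For $\nph\in\cl A$ and $C>0$, the following are equivalent:

(i) $\|\nph\|_{\univ}\leq C$;

(ii) $\|\nph\|_{\univ,\wedge}\leq C$;

(iii) there is a net $(\omega_\nu)$ in $\cl A_{\odot}$ such that
$\|\omega_\nu\|_{\ph}\leq C$ and $f(\omega_\nu)\to f(\nph)$ for all
$f\in\cl F$;

(iv) there is a net $(\omega_\nu)$ in $\cl A_{\odot}$ such that
$\|\omega_\nu\|_{\ph}\leq C$ and $\rho(\omega_\nu)\to\rho(\nph)$ semi-weakly
whenever $\rho=\rho_1\otimes\dots\otimes\rho_n$ with $\rho_i\in\cl R_i$.
\end{theorem}
\proof (i)$\Rightarrow$(ii) holds because
$\|\cdot\|_{\mm,\wedge}\leq\|\cdot\|_{\mm}$.

(ii)$\Rightarrow$(iii) If (iii) fails, then $\nph$ lies outside the
$\sigma(\cl A,\cl F)$-closure of the absolutely convex set
$\{\omega\in\cl A_{\odot}:\|\omega\|_{\ph}\leq C\}$. By the Hahn--Banach
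Theorem, there is $f\in\cl F$ with $|f(\omega)|\leq\|\omega\|_{\ph}$ on
$\cl A_{\odot}$ and $|f(\nph)|>C$. But Proposition~\ref{fact} and (ii) give
$$|f(\nph)|\leq\|S_{\pi(\nph)}(T_{n-1}\otimes\dots\otimes T_1)\|\leq C,$$
a contradiction.

(iii)$\Rightarrow$(iv) If $\xi$ and $\eta$ are finite sums of elementary
tensors, then the functional $(\rho(\cdot)\xi,\eta)$ belongs to $\cl F$.

(iv)$\Rightarrow$(i) Fix representations $\pi_i$ of $\cl A_i$ on $H_i$. Let
$\Psi_i=V_i^*\rho_i(\cdot)V_i:\cl A_i\to B(H_i)$ be compressions in which
$V_i$ has finite rank and $\rho_i$ is a finite direct sum of members of
$\cl R_i$. By (iv), $\rho(\omega_\nu)\to\rho(\nph)$ semi-weakly for these
finite direct sums as well. The range of $V=V_1\otimes\dots\otimes V_n$
consists of finite sums of elementary tensors, so
$\Psi(\omega_\nu)\to\Psi(\nph)$ weakly. Lemma~\ref{est} and (\ref{closed})
yield $\|\Psi(\nph)\|_{\mm}\leq C$.

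Now let each $\Psi_i$ tend to $\pi_i$ as in Lemma~\ref{dense}. Along the
product net, $(\Psi(a)\xi,\eta)\to(\pi(a)\xi,\eta)$ when $a$, $\xi$ and
$\eta$ are elementary tensors. All the maps $\Psi$ are contractions on
$\cl A$, so the same holds for arbitrary $a\in\cl A$ and
$\xi,\eta\in H_1\otimes\dots\otimes H_n$. Thus $\Psi(\nph)\to\pi(\nph)$
weakly, and (\ref{closed}) gives $\|\pi(\nph)\|_{\mm}\leq C$. \prend

\begin{corollary}[{\cite[Theorems 6.5 and 6.6]{jtt}}]
The equalities (\ref{main}) hold for all C*-algebras
$\cl A_i\subseteq B(H_i)$, $i=1,\dots,n$. For $\nph$ in this common space,
$\|\nph\|_{\univ}=\|\nph\|_{\univ,\wedge}$, and this number is the infimum of
$\sup_\nu\|\omega_\nu\|_{\ph}$ over the approximating nets of either kind.
\end{corollary}
\proof As in \cite{ks,jtt}, direct sums show that a projective universal
multiplier satisfies $\|\nph\|_{\univ,\wedge}<\infty$. Indeed, suppose that
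$\|\pi^k(\nph)\|_{\mm,\wedge}\to\infty$ for representations
$\pi^k=\pi_1^k\otimes\dots\otimes\pi_n^k$, and put $\pi_i=\bigoplus_k\pi_i^k$.
Taking operators and vectors supported on the $k$th summands in (\ref{S})
gives $\|\pi(\nph)\|_{\mm,\wedge}\geq\|\pi^k(\nph)\|_{\mm,\wedge}$ for every
$k$, which is impossible.

Since ${\bf M}\subseteq{\bf M}^{\wedge}$, Theorem~\ref{th} shows that each of
these two spaces consists precisely of the elements satisfying (i)--(iv) for
some $C$. For $\cl R_i=\{\id\}$, condition (iv) describes
$(\cl A_1\odot\dots\odot\cl A_n)^{\sharp}$. If instead $\cl R_i$ consists of
one irreducible representation from each unitary equivalence class, then
$\cl R_i$ is again faithful, and (iv) describes
$(\cl A_1\odot\dots\odot\cl A_n)^{\sim}$. The statement about norms follows
because $C$ is the same in all four conditions. \prend

\begin{thebibliography}{99}

\bibitem{cs} E. Christensen and A. M. Sinclair, {\it Representations of
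completely bounded multilinear operators}, J. Funct. Anal. 72 (1987),
151--181.

\bibitem{coine} C. Coine, {\it Complete boundedness of multiple operator
integrals}, arXiv:1908.07879.

\bibitem{dix} J. Dixmier, {\it C*-algebras}, North-Holland, 1977.

\bibitem{er1} E. G. Effros and Z.-J. Ruan, {\it On matricially normed
spaces}, Pacific J. Math. 132 (1988), 243--264.

\bibitem{er2} E. G. Effros and Z.-J. Ruan, {\it Self-duality for the Haagerup
tensor product and Hilbert space factorizations}, J. Funct. Anal. 100 (1991),
257--284.

\bibitem{eg} F. Escudero Guti\'errez, {\it Understanding Christensen-Sinclair
factorization via semidefinite programming}, arXiv:2407.13716.

\bibitem{gl} S. Gribling and M. Laurent, {\it Semidefinite programming
formulations for the completely bounded norm of a tensor}, arXiv:1901.04921.

\bibitem{Gro} A. Grothendieck, {\it R\'esum\'e de la th\'eorie m\'etrique des
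produits tensoriels topologiques}, Bol. Soc. Mat. S\~ao Paulo 8 (1953),
1--79.

\bibitem{hadwin} D. W. Hadwin, {\it Nonseparable approximate equivalence},
Trans. Amer. Math. Soc. 266 (1981), 203--231.

\bibitem{jltt} K. Juschenko, R. H. Levene, I. G. Todorov and L. Turowska,
{\it Compactness properties of operator multipliers}, arXiv:0809.2158.

\bibitem{jtt} K. Juschenko, I. G. Todorov and L. Turowska,
{\it Multidimensional operator multipliers}, Trans. Amer. Math. Soc. 361
(2009), 4683--4720; arXiv:math/0701645.

\bibitem{ks} E. Kissin and V. S. Shulman, {\it Operator multipliers},
Pacific J. Math. 227 (2006), 109--141.

\bibitem{ps} V. I. Paulsen and R. R. Smith, {\it Multilinear maps and tensor
norms on operator systems}, J. Funct. Anal. 73 (1987), 258--276.

\bibitem{Pi} G. Pisier, {\it Similarity problems and completely bounded
maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

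\bibitem{tt} I. G. Todorov and L. Turowska, {\it Schur and operator
multipliers}, arXiv:0911.0606.

\end{thebibliography}

\end{document}
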